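\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\dod}{\overset{d}{\to}}
\newcommand{\dd}{{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{assertion}[thm]{Proposition}

\begin{document}
\title{Weak convergence of the wasted space in the optimal packing of random intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coffman, Poonen and Winkler (1995) showed that the best disjoint subfamily of $n$ random subintervals of $[0,1]$ leaves uncovered a set whose length $W_n$ is of order $(\log n)^2/n$. We prove that the exact constant is $1/8$ and that $W_n$, centered and normalized, converges with all moments to an explicit randomly shifted Gumbel law. The number of intervals in the best packing is asymptotically normal and asymptotically independent of $W_n$. The same limit law appears in Rhee's weighted version of the problem for every weight exponent $\alpha<1$.
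\end{abstract}
\noindent {\em Keywords}: Cox process, interval packing, random recursion, renewal measure, wasted space

\section{Introduction}

Let $I_1,I_2,\ldots$ be independent random intervals, each spanned by two independent uniform points of $[0,1]$. A {\it packing} of the first $n$ intervals is a set $P\subset\{1,\ldots,n\}$ such that the intervals $I_i$, $i\in P$, are pairwise disjoint. Fix $\alpha\in[0,1)$ and give the intervals weights $X_1,X_2,\ldots$, independent of each other and of the intervals, with $\mmp\{X_i\leq t\}=t^\alpha$ for $t\in(0,1]$. We study
$$
W_n:=\min_P\Big(1-\sum_{i\in P}|I_i|+\sum_{i\in P}X_i|I_i|\Big)
$$
and the cardinality $K_n$ of the minimizing packing, which is a.s.\ unique. In the basic case $\alpha=0$ all weights vanish, and $W_n$ is the {\it wasted space}, the length left uncovered by the best packing.

These quantities arise whenever a single resource is booked in advance. Suppose that $n$ customers each ask for a communication channel during a specified part of the day, and that the operator accepts non-conflicting requests so as to keep the channel as busy as possible. Then $W_n$ is the idle time and $K_n$ is the number of customers served. If customer $i$ leaves a fraction $X_i$ of the bandwidth unused, the weighted $W_n$ is the total lost capacity.

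The problem with $\alpha=0$ is due to Coffman, Poonen and Winkler \cite{CPW}. They showed that with high probability $W_n$ is of order $(\log n)^2/n$ and that the best packing has on the order of $\log n$ intervals. Rhee and Talagrand \cite{RT} simplified and strengthened the upper bound: for a universal constant $C$ and all $t\geq1$, one has $W_n\leq Ct(\log n)^2/n$ with probability at least $1-n^{-t}$. The weighted problem was studied by Rhee \cite{Rhee1,Rhee2}, again at the level of orders of magnitude. To our knowledge it has remained open whether $nW_n/(\log n)^2$ converges when $\alpha=0$, and no limit law for $W_n$ or $K_n$ is known.

We answer these questions for all $\alpha\in[0,1)$. The lower bound on $W_n$ is the easy half: it follows by counting packings, and we claim no novelty for that step. The main point is that the count is sharp, up to a random factor of order one.

To describe the limit, define an increasing function $u:\mr\to(0,\infty)$ by
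\begin{equation}\label{u_def}
r=\log u(r)+\int_0^{u(r)}\rho(t)\dd t,\qquad \rho(t):=\frac{1}{\sqrt{2(t-1+e^{-t})}}-\frac1t .
\end{equation}
It solves $u''=1-e^{-u}$, with $u(r)\sim e^r$ as $r\to-\infty$. Proposition \ref{prop_Z} shows that there is a positive random variable $Z$ with $\me Z=1$ and
\begin{equation}\label{Z_def}
\me\exp(-e^rZ)=e^{-u(r)},\;\;r\in\mr.
\end{equation}
Let $Z'$ be an independent copy of $Z$, and let $G$ have the law
$$
\mmp\{G>x\}=\me\exp(-e^xZZ'),\;\;x\in\mr.
$$
Thus $G$ is distributed as $\log E-\log Z-\log Z'$, where $E$ is an independent standard exponential variable. By \eqref{Z_def}, $\log (E/Z)$ is distributed as $u^{-1}(E)$, and therefore
$$
\me G=\Gamma'(1)+2\int_0^\infty e^{-t}\rho(t)\dd t\approx-0.247 .
$$
Throughout, $\mathcal N$ is a standard normal variable independent of $G$.

\begin{thm}\label{thm1}
Let $\alpha=0$ and $c_0:=\log(8\sqrt{2\pi})$. Then, as $n\to\infty$,
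$$
\Big(\frac{8nW_n-(\log n)^2+3\log n\log\log n}{2\log n}-c_0,\;\frac{K_n-\frac12\log n}{\frac12\sqrt{\log n}}\Big)\dod(G,\mathcal N),
$$
and all moments of the first coordinate converge. In particular,
$$
\me W_n=\frac{\log n}{8n}\Big(\log n-3\log\log n+2c_0+2\me G+o(1)\Big),\qquad
{\rm Var}\,W_n\sim\frac{(\log n)^2}{16n^2}{\rm Var}\,G.
$$
\end{thm}

For general $\alpha$ put $\beta:=1-\alpha$ and $\gamma:=1+\alpha$, and let $s_n,\theta_n>0$ be the unique solution of
\begin{equation}\label{s_def}
\theta_n=e^{2s_n}\sqrt{\frac{\beta s_n}{4\pi\gamma}},\qquad \theta_n^{\gamma}(\beta s_n)^{\beta}=2n\Gamma(\beta)\Gamma(\gamma).
\end{equation}
Note that $s_n=(2\gamma)^{-1}\log n+O(\log\log n)$.

\begin{thm}\label{thm2}
For every $\alpha\in[0,1)$,
$$
\Big(\theta_nW_n-\gamma s_n,\;\frac{K_n-s_n}{\sqrt{s_n/2}}\Big)\dod(G,\mathcal N),\;\;n\to\infty,
$$
and all moments of the first coordinate converge. In particular,
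$$
\me W_n\sim\gamma\beta^{\beta/\gamma}\Big(\frac{\log n}{2\gamma}\Big)^{2/\gamma}\big(2n\Gamma(\beta)\Gamma(\gamma)\big)^{-1/\gamma}.
$$
\end{thm}

The limit law does not depend on $\alpha$. The range $\alpha\geq1$ is not treated here.

The proof starts from the recursion with a random index that is satisfied by the optimal cost of an initial segment. We show that the occupation measure of its solution is close to a bivariate renewal measure multiplied by one random factor, and we bound the error in every $L^j$. This is done for both halves of $[0,1]$, which are then joined by an interval covering the midpoint. The idea of exploring from both ends, and the resulting form of the limit, come from first passage percolation on random graphs; see Janson \cite{Janson}, Barbour and Reinert \cite{BR}, and especially Bhamidi and van der Hofstad \cite{BH}. Indeed, $Z$ is the martingale limit of a branching process with Poisson births of intensity $t\,\dd t$, one of the processes in \cite{BH}. In our problem the exploration has two parameters, position and cost, and we use stochastic calculus instead of a coupling with a branching process.

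Section \ref{sec_rec} sets up the recursion and the renewal measure. Section \ref{sec_proofs} contains the proofs, except for a local estimate of the renewal density, which is deferred to the Appendix.

\section{Recursion for the optimal cost and a renewal measure}\label{sec_rec}

We first let the number of intervals be Poisson with mean $n$, where $n$ is a large real number. Write $s=s_n$, $\theta=\theta_n$ and
$$
T:=\beta s/2,\qquad \eps:=2T/\theta=\sqrt{4\pi\beta\gamma s}\,e^{-2s}.
$$
Multiply all positions by $2T$ and all costs by $\theta$. Uncovered space then costs $1/\eps$ per unit length, and an interval $(a,a+\ell)$ of weight $X$ costs $c=X\ell/\eps$. We write $I=(a,\ell,c)$ for such an interval and $b=a+\ell$ for its right endpoint. By \eqref{s_def}, the triples $I$ form a Poisson process on $\{0<a<b<2T,\ c\leq\ell/\eps\}$ with intensity
$$
\eps^{-1}\dd a\,\kappa(\dd\ell,\dd c),\qquad \kappa(\dd\ell,\dd c):=\frac{\ell^{\beta-1}\dd\ell}{\Gamma(\beta)}\,\frac{c^{\alpha-1}\dd c}{\Gamma(\alpha)}.
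$$
For $\alpha=0$ the last factor means $\delta_0(\dd c)$. We drop the restriction $c\leq\ell/\eps$. This changes no optimal packing, since each added interval costs more than the space it covers. Because $\alpha+\beta=1$,
\begin{equation}\label{leb}
\int F(\ell+c)\,\kappa(\dd\ell,\dd c)=\int_0^\infty F(w)\dd w,\qquad F\geq0.
\end{equation}

Let $L(t)$ be the least cost of a packing of $[0,t]$ by intervals contained in $[0,t]$, and let $K(t)$ be the number of intervals in that packing. Then $L(0)=K(0)=0$, and $L$ grows with slope $1/\eps$ between its jumps. At the right endpoint of an interval $I$ it obeys the recursion
\begin{equation}\label{rec}
L(b)=\min\{L(b-),\,L(a)+c\}.
\end{equation}
If the second term is the smaller one, we say that $I$ is {\it accepted}, and then $K(b)=K(a)+1$. Only finitely many intervals are accepted. Put
$$
\xi(t):=t+L(t),\qquad \xi_I:=\xi(a)+\ell+c,\qquad M_I:=\max\{\xi_I,\xi(b-)\},
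$$
so that $\xi(b)=\min\{\xi(b-),\xi_I\}$.

We reveal the intervals in the order of their right endpoints. For a predictable function $h=h(I)$ set
$$
\Pi(h):=\sum_{I:\,b\leq T}h(I),\qquad \mu(h):=\eps^{-1}\int_{\{a>0,\,b\leq T\}}h(I)\,\dd a\,\kappa(\dd\ell,\dd c),\qquad N(h):=\Pi(h)-\mu(h).
$$
We use two standard facts about Poisson integrals; see Theorem 4.4.23 and Section 5.2 in \cite{App}. The first is Kunita's inequality: for $j\geq2$,
\begin{equation}\label{kunita}
\|N(h)\|_j\leq C_j\Big(\|\mu(|h|^2)\|_{j/2}^{1/2}+\big(\me\mu(|h|^j)\big)^{1/j}\Big),
\end{equation}
where $\|\cdot\|_j$ is the $L^j$ norm. The second is the exponential formula: if $h\geq0$ and $\mu(h)$ is bounded by a constant, then
\begin{equation}\label{expo}
\me\exp\big(-\Pi(h)+\mu(1-e^{-h})\big)=1.
\end{equation}
The random factor mentioned in the Introduction is
$$
Z_n:=1+N(e^{-\xi_I}).
$$

Ignoring the minimum in \eqref{rec} leads to a renewal structure, in which gaps and intervals alternate. Let $m_0(\dd t,\dd y):=\delta_0(\dd t)\dd y$ on $[0,\infty)^2$ and $m_k:=m_0*\kappa*m_{k-1}$. For $k\geq1$ the measure $m_k$ has the density
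$$
m_k(t,y)=\frac{t^{\beta k-1}y^{\gamma k}}{\Gamma(\beta k)\Gamma(\gamma k+1)},
$$
and we put $m^{(\omega)}(t,y):=\sum_{k\geq1}\omega^km_k(t,y)$. The tilted measure $e^{-t-y}m_k(\dd t,\dd y)$ is the law of a pair of independent gamma variables with shapes $\beta k$ and $\gamma k+1$. Their sum has shape $2k+1$. Hence
\begin{equation}\label{ren_bound}
\sum_{k\geq0}\int_{\{t+y\in J\}}e^{-t-y}m_k(\dd t,\dd y)=\int_Je^{-w}\cosh w\,\dd w\leq|J|
\end{equation}
for every interval $J\subset[0,\infty)$.

For $\tau\in\mr$ write $\omega:=e^{\ii\tau/\sqrt s}$, with the convention $\omega^r:=e^{\ii\tau r/\sqrt s}$, and
$$
d_s:=\sqrt{2\pi\beta\gamma s},\qquad z(y):=\frac{y-\gamma s/2}{\sqrt s},\qquad g_\tau(z):=\exp\Big(-\frac{\beta z^2}{2\gamma}+\frac{\ii\tau z}{2}-\frac{\tau^2}{8}\Big).
$$
Lemma \ref{lem_app} shows that $d_se^{-t-y}m^{(\omega)}(t,y)$ is close to $\omega^{s/2}g_\tau(z(y))$ for $t$ near $T$. The corresponding object for the recursion \eqref{rec} is the random complex measure $\nu_\tau$ given by
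$$
\int F(p,y)\,\nu_\tau(\dd p,\dd y):=d_s\eps^{-1}\int_0^T\omega^{K(t)}e^{-\xi(t)}F(T-t,L(t))\,\dd t.
$$
Its total variation measure is at most $\nu_0$.

\section{Proofs}\label{sec_proofs}

Constants $C$ may depend on $\alpha$ and on the fixed parameters of a statement, but not on $n$, which is always taken large. We begin by counting packings.

\begin{lemma}\label{lem_count}
Uniformly in $x\leq\log s$, the expected number of packings of $[0,2T]$ with cost at most $\gamma s+x$ is at most $(1+o(1))e^x$. Moreover, $\mmp\{2L(T)\leq\gamma s+\log s\}\to0$.
\end{lemma}
\begin{proof}
Let $0<v<t/\eps$. A packing of $[0,t]$ with cost at most $v$ has $k\geq1$ intervals. Parametrize it by the costs of its $k+1$ gaps, the lengths of its first $k-1$ intervals and the costs of its intervals. The Jacobian is $\eps^{k+1}$ and the intensity contributes $\eps^{-k}$. If the gaps have total cost $g\leq v$, integration over the lengths gives
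$$
\frac{(t-\eps g)^{\beta k-1}}{\Gamma(\beta k)}\leq\frac{1}{1-\eps v/t}\cdot\frac{t^{\beta k-1}}{\Gamma(\beta k)}.
$$
Integration over the costs gives $\int_0^vy^{\gamma k}\dd y/\Gamma(\gamma k+1)$. So the expected number of packings is at most $\eps(1-\eps v/t)^{-1}\int_0^vm^{(1)}(t,y)\dd y$. By Lemma \ref{lem_app}(i), for $y\leq\gamma s+\log s$,
$$
m^{(1)}(2T,y)\leq(1+o(1))\frac{e^{2T+y}}{\sqrt{4\pi\beta\gamma s}},\qquad m^{(1)}(T,y)\leq Ce^{T+y}.
$$
Both claims follow from the definition of $\eps$ and the identity $2T+\gamma s=2s$.
\end{proof}

The errors in the renewal approximation will be expressed through
$$
S_\lambda:=\eps^{-1}\int_0^Te^{-\lambda\xi(t)}\dd t,\qquad D:=\Pi\big(e^{-\xi_I}1_{\{\xi(b-)\leq3s/2\}}\big).
$$
By \eqref{leb}, $\mu(e^{-\lambda\xi_I})\leq S_\lambda/\lambda$.

\begin{lemma}\label{lem_mom}
For every $j\geq2$ there are $C_j,c_j>0$ such that, for all $\lambda>1$,
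$$
\|S_\lambda\|_j\leq\frac{C_j}{\lambda-1},\qquad\|S_1\|_j\leq C_js,\qquad\|Z_n\|_j\leq C_j,\qquad\|D\|_j\leq C_je^{-c_js}.
$$
Furthermore, $\me\,\eps^{-1}\int_0^T2^{K(t)}e^{-3\xi(t)/2}\dd t\leq6$.
\end{lemma}
\begin{proof}
Let $\eta\geq1$, $F(t):=\eta^{K(t)}e^{-\lambda\xi(t)}$ and $h(I):=\eta^{K(a)+1}e^{-\lambda\xi_I}$. Between jumps $F'=-\lambda(1+1/\eps)F$, and the jump caused by $I$ is at most $h(I)$. Since $F(0)=1$ and $F(T)\geq0$, we get $\lambda\eps^{-1}\int_0^TF\leq1+\Pi(h)$. By \eqref{leb}, $\mu(h)\leq(\eta/\lambda)\eps^{-1}\int_0^TF$. Therefore
\begin{equation}\label{S_ineq}
(\lambda-\eta/\lambda)\,\eps^{-1}\int_0^TF(t)\dd t\leq1+N(h).
\end{equation}
All terms are integrable, because $K(t)$ is bounded by a Poisson variable. Taking expectations with $\eta=2$ and $\lambda=3/2$ proves the last claim.

Now let $\eta=1$. For $\lambda\geq1$, inequality \eqref{kunita} gives $\|N(e^{-\lambda\xi_I})\|_j\leq C(1+\|S_2\|_j^{1/2})$. As $S_2\leq T/\eps$ has finite norm, \eqref{S_ineq} with $\lambda=2$ shows that $\|S_2\|_j\leq C$. Hence $\|N(e^{-\lambda\xi_I})\|_j\leq C$ uniformly in $\lambda\geq1$, which gives the bounds on $S_\lambda$ and $Z_n$. Splitting according to whether $\xi(t)\leq3s$ yields $S_1\leq e^3S_{1+1/s}+T\eps^{-1}e^{-3s}$, and the bound on $S_1$ follows.

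Finally, let $h$ be the integrand in $D$. The set $B:=\{t\leq T:\xi(t)\leq3s/2\}$ has Lebesgue measure $|B|\leq\eps e^{3s/2}S_1$. For every $a$,
$$
\int e^{-\ell-c}1_{\{a+\ell\in B\}}\kappa(\dd\ell,\dd c)\leq\int_0^{|B|}\frac{\ell^{\beta-1}}{\Gamma(\beta)}\dd\ell\leq C|B|^\beta .
$$
Thus $\mu(h)\leq C(\eps e^{3s/2})^\beta S_1^{1+\beta}$, and every norm of $\mu(h)$ is exponentially small in $s$. Since $0\leq h\leq1$, by \eqref{kunita} the same holds for $D=\mu(h)+N(h)$.
\end{proof}

\begin{assertion}\label{prop_Z}
As $n\to\infty$, $Z_n$ converges in distribution to a positive random variable $Z$ which satisfies \eqref{Z_def} and $\me Z=1$. Moreover, $Z_n>0$, and $\mmp\{Z_n<\delta\}\leq C_j\delta^j$ for all $j\geq1$ and $\delta\in(0,1)$.
\end{assertion}
\begin{proof}
The function $\rho$ in \eqref{u_def} is nonnegative and bounded. Hence $e^r(1-Ce^r)\leq u(r)\leq e^r$. Differentiating \eqref{u_def} gives $u'=\sqrt{2(u-1+e^{-u})}$ and $u''=1-e^{-u}$. It follows that $u(r)/r\to\infty$ as $r\to\infty$, that
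\begin{equation}\label{u_int}
u'(r)=\int_0^\infty(1-e^{-u(r-w)})\dd w,
\end{equation}
and that
\begin{equation}\label{u_bounds}
\text{each of $u(r)$, $u'(r)$, $1-e^{-u(r)}$ lies in }[e^r-Ce^{2r},\,e^r].
\end{equation}

Let $\psi,\tilde\psi$ be positive, exponentially decaying functions on $[0,\infty)$ with $-\psi'(w)=\int_w^\infty\tilde\psi$. The jump of $\psi(\xi(t))$ caused by $I$ equals $\psi(\xi_I)-\psi(M_I)$, whether or not $I$ is accepted. Therefore
$$
\psi(\xi(T))-\psi(0)=(1+\eps^{-1})\int_0^T\psi'(\xi(t))\dd t+\Pi(\psi(\xi_I))-\Pi(\psi(M_I)).
$$
Let $\mu^+$ denote integration against $\eps^{-1}\dd a\,\kappa(\dd\ell,\dd c)$ over $\{0<a<T<b\}$, with no upper bound on $b$. By \eqref{leb}, $-\eps^{-1}\int_0^T\psi'(\xi(t))\dd t=(\mu+\mu^+)(\tilde\psi(\xi_I))$. Rearranging, we obtain
\begin{multline}\label{J_id}
\psi(0)+\Pi(\psi(\xi_I))-\mu(\tilde\psi(\xi_I))\\
=\psi(\xi(T))+\Pi(\psi(M_I))+\int_0^T|\psi'(\xi(t))|\dd t+\mu^+(\tilde\psi(\xi_I)).
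\end{multline}

For $\psi(w)=\tilde\psi(w)=e^{r-w}$ the left-hand side is $e^rZ_n$, so $Z_n>0$. By \eqref{u_int} we may also take $\psi(w)=u(r-w)$ and $\tilde\psi=1-e^{-\psi}$. Let $J$ be the value of \eqref{J_id} for this choice. By \eqref{expo}, $\me e^{-J}=e^{-u(r)}$. Comparing the two right-hand sides term by term with the help of \eqref{u_bounds}, we find $0\leq e^rZ_n-J\leq Ce^{2r}R$, where
\begin{align*}
R&:=e^{-2\xi(T)}+\Pi(e^{-2M_I})+\eps S_2+\mu^+(e^{-2\xi_I})\\
&\leq e^{-2T}+D+e^{-3s/4}\Pi(e^{-3\xi_I/2})+\eps S_2+e^{-T/2}S_{3/2}.
\end{align*}
Lemma \ref{lem_mom} gives $\me R\to0$. Consequently,
$$
\me\exp(-e^rZ_n)\leq e^{-u(r)}\qquad\text{and}\qquad\me\exp(-e^rZ_n)\to e^{-u(r)}.
$$
The continuity theorem for Laplace transforms yields the convergence. The limit is positive because $u(\infty)=\infty$, and $\me Z=1$ because $\me Z_n=1$ and $\|Z_n\|_2\leq C$. Finally, Markov's inequality gives $\mmp\{Z_n<\delta\}\leq\exp(1-u(\log(1/\delta)))\leq C_j\delta^j$.
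\end{proof}

The next proposition is the renewal approximation. For $A\geq1$ let $\mathcal C_A$ be the set of complex $C^1$ functions $\varphi$ on $\mr^2$ which vanish outside $[1/A,A]\times[-A,A]$ and satisfy $|\varphi|,|\nabla\varphi|\leq A$. Call a pair $(\tau,j)$ {\it admissible} if $j=2$, or if $\tau=0$ and $j\geq2$.

\begin{assertion}\label{prop_loc}
Let $A\geq1$ and let $(\tau,j)$ be admissible. Uniformly in $\varphi\in\mathcal C_A$ and $|z(y_0)|\leq A$,
$$
\Big\|\int\varphi(p,y-y_0)\,\nu_\tau(\dd p,\dd y)-Z_n\,\omega^{s/2}g_\tau(z(y_0))\int_{\mr^2}\varphi\,\Big\|_j\leq Cs^{-1/4}.
$$
\end{assertion}
\begin{proof}
Put $f(t,y):=d_se^{-t-y}\varphi(T-t,y-y_0)$ and $Q:=\omega^{s/2}g_\tau(z(y_0))\int\varphi$. We have to compare $QZ_n$ with $V:=\eps^{-1}\int_0^T\omega^{K(t)}f(t,L(t))\dd t$. For $t,y\geq0$ define
$$
\Psi(t,y):=\sum_{k\geq0}\omega^k\int f(t+t',y+y')\,m_k(\dd t',\dd y').
$$
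This is a $C^1$ function which vanishes for $t\geq T$. The relation $m_k=m_0*\kappa*m_{k-1}$ gives the renewal equation
\begin{equation}\label{ren_eq}
-\partial_y\Psi(t,y)=f(t,y)+\omega\int\Psi(t+\ell,y+c)\,\kappa(\dd\ell,\dd c).
\end{equation}
On the support of $f$ we have $t+y=s+O(\sqrt s)$, and $t+y$ ranges over an interval of length at most $3A$. Hence \eqref{ren_bound} implies
\begin{equation}\label{Psi_crude}
|\Psi(t,y)|+|\partial_t\Psi(t,y)|\leq C\sqrt s\,e^{-t-y}1_{\{t+y\leq3s/2\}}.
\end{equation}
If $t+y\leq s^{1/4}/2$, the term $k=0$ in $\Psi$ vanishes, and Lemma \ref{lem_app}(ii) gives $\Psi(t,y)=e^{-t-y}(Q+O(s^{-1/4}))$. Using \eqref{Psi_crude} when $t+y>s^{1/4}/2$, we conclude that, for all $t,y\geq0$,
\begin{equation}\label{Psi_fine}
|\Psi(t,y)-Qe^{-t-y}|\leq Cs^{-1/4}e^{-3(t+y)/4}.
\end{equation}

Consider $Y(t):=\omega^{K(t)}\Psi(t,L(t))$ and $h(I):=\omega^{K(a)+1}\Psi(b,L(a)+c)$. We have $Y(0)=\Psi(0,0)$ and $Y(T)=0$. Between jumps, $Y'=\omega^K(\partial_t\Psi+\eps^{-1}\partial_y\Psi)$. By \eqref{ren_eq}, the integral over $[0,T]$ of the term containing $\partial_y\Psi$ equals $-V-\mu(h)$. Writing $\Delta(I):=Y(b)-Y(b-)$, we arrive at the exact identity
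\begin{equation}\label{duhamel}
V=\Psi(0,0)+N(h)+\int_0^T\omega^{K(t)}\partial_t\Psi(t,L(t))\dd t+\Pi(\Delta-h).
\end{equation}

By \eqref{Psi_crude}, the integral in \eqref{duhamel} is at most $C\sqrt s\,\eps S_1$ in modulus. Next, $\Delta(I)-h(I)$ equals $-Y(b-)$ if $I$ is accepted, and $-h(I)$ otherwise. In both cases \eqref{Psi_crude} bounds its modulus by
$$
C\sqrt s\,e^{-M_I}1_{\{M_I\leq3s/2\}}\leq C\sqrt s\,e^{-\xi_I}1_{\{\xi(b-)\leq3s/2\}}.
$$
So $|\Pi(\Delta-h)|\leq C\sqrt sD$. By Lemma \ref{lem_mom}, the last two terms of \eqref{duhamel} are exponentially small in $L^j$.

It remains to estimate
$$
\Psi(0,0)+N(h)-QZ_n=\big(\Psi(0,0)-Q\big)+N(h-Qe^{-\xi_I}).
$$
The first summand is $O(s^{-1/4})$ by \eqref{Psi_fine}. The same inequality and $|\omega^k-1|\leq|\tau|k/\sqrt s$ give
$$
|h(I)-Qe^{-\xi_I}|\leq Cs^{-1/4}(1+|\tau|K(a))\,e^{-3\xi_I/4}.
$$
We now apply \eqref{kunita}, together with the bound on $S_{3/2}$ if $\tau=0$, and with the last claim of Lemma \ref{lem_mom} if $j=2$. This shows that the second summand has $L^j$ norm $O(s^{-1/4})$.
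\end{proof}

We next join the two halves. Let $L'$, $K'$, $\nu_\tau'$ and $Z_n'$ be defined like $L$, $K$, $\nu_\tau$ and $Z_n$ after the reflection $t\mapsto2T-t$. On $[0,T]$ these objects depend only on the intervals inside the right half, so they form an independent copy of the unprimed ones. The {\it crossing} intervals, those with $a<T<b$, form a Poisson process independent of both halves. For a crossing interval put
$$
U_I:=L(a)+c+L'(2T-b)-\gamma s,\qquad k_I:=K(a)+K'(2T-b)+1.
$$
The best packing that contains $I$ has cost $\gamma s+U_I$ and consists of $k_I$ intervals. Define
$$
\Lambda_\tau(x):=\me\Big[\sum_{I\text{ crossing}}\omega^{k_I-1}1_{\{U_I\leq x\}}\;\Big|\;\text{both halves}\Big].
$$
Integrating over $c$ and substituting $p=T-a$, $q=b-T$, we obtain
\begin{equation}\label{Lambda}
\Lambda_\tau(x)=\frac{e^x}{\sqrt{\pi\beta\gamma s}}\iint H(p,q,\gamma s+x-y-y')\,\nu_\tau(\dd p,\dd y)\,\nu_\tau'(\dd q,\dd y'),
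\end{equation}
where
$$
H(p,q,w):=\frac{e^{-p-q-w}(p+q)^{-\alpha}w^\alpha}{\Gamma(\beta)\Gamma(\gamma)}1_{\{w>0\}},\qquad\int_{(0,\infty)^3}H=\beta.
$$
Take compactly supported $C^1$ functions $H_*$ on $(0,\infty)^3$ and $\chi$ on $\mr$ with $0\leq H_*\leq H$ and $0\leq\chi\leq1$. Let $\Lambda_\tau^*(x)$ be given by \eqref{Lambda} with the integrand replaced by $H_*(p,q,\gamma s+x-y-y')\chi(z(y))$, and put
$$
c_*:=\frac1{\sqrt{\pi\beta\gamma}}\int H_*\int_{\mr}\chi(z)e^{-\beta z^2/\gamma}\dd z.
$$
Then $c_*\leq1$, and $c_*$ can be made arbitrarily close to $1$.

\begin{assertion}\label{prop_cross}
If $(\tau,j)$ is admissible, then uniformly in $|x|\leq\log s$,
\begin{equation}\label{cross1}
\big\|e^{-x}\Lambda_\tau^*(x)-c_*\omega^se^{-\tau^2/4}Z_nZ_n'\big\|_j\leq Cs^{-1/4}.
\end{equation}
For all fixed $x,\tau\in\mr$,
\begin{equation}\label{cross2}
\me\big|\omega^{-s}\Lambda_\tau(x)-e^{x-\tau^2/4}Z_nZ_n'\big|\to0,\;\;n\to\infty.
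\end{equation}
\end{assertion}
\begin{proof}
For a suitable $A$, the integrand of $\Lambda_\tau^*(x)$ vanishes unless $(q,y')$ lies in the set $B:=\{1/A\leq q\leq A,\ |z(y')|\leq A\}$. The indicator of $B$ is dominated by a sum of $O(\sqrt s)$ translates of one smooth bump. Hence $\|\nu_0'(B)\|_j\leq C\sqrt s$ by Proposition \ref{prop_loc}.

Fix $(q,y')\in B$. Apply Proposition \ref{prop_loc}, with a larger $A$, to $y_0=\gamma s+x-y'$ and $\varphi(p,w)=H_*(p,q,-w)\chi(z(y_0+w))$. Since $z(y_0)=-z(y')+x/\sqrt s$, the integral with respect to $\nu_\tau$ equals $Z_n\omega^{s/2}F(q,y')$ up to an error of $L^j$ norm $O(s^{-1/4})$, where
$$
F(q,y'):=(\chi g_\tau)(-z(y'))\iint H_*(p,q,w)\,\dd p\,\dd w.
$$
Condition on the right half and use Minkowski's inequality. It shows that the double integral in $\Lambda_\tau^*(x)$ equals $Z_n\omega^{s/2}\int F\,\dd\nu_\tau'$ up to an error of norm at most $Cs^{-1/4}\|\nu_0'(B)\|_j=O(s^{1/4})$.

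Choose a compactly supported $C^1$ function $\vartheta$ with $\int\vartheta=1$, and write $F(q,y')=\int F(q,y')\vartheta(y'-y_0)\dd y_0$. Only an interval of values $y_0$ of length $O(\sqrt s)$ contributes. Apply Proposition \ref{prop_loc} to $\nu_\tau'$ for each of these values and integrate. This gives
$$
\int F\,\dd\nu_\tau'=Z_n'\,\omega^{s/2}\sqrt s\int H_*\int_{\mr}\chi(z)g_\tau(z)g_\tau(-z)\dd z
$$
up to an error of norm $O(s^{1/4})$. Now \eqref{cross1} follows, because $g_\tau(z)g_\tau(-z)=e^{-\beta z^2/\gamma-\tau^2/4}$ and $Z_n$ is independent of the right half and bounded in $L^j$.

Distinct crossing intervals with $U_I\leq x$ give distinct packings of cost at most $\gamma s+x$. Thus $\me\Lambda_0(x)\leq(1+o(1))e^x$ by Lemma \ref{lem_count}. On the other hand, $\me\Lambda_0^*(x)\to c_*e^x$ by \eqref{cross1}, since $\me Z_nZ_n'=1$. As $|\Lambda_\tau-\Lambda_\tau^*|\leq\Lambda_0-\Lambda_0^*$, the upper limit of the left-hand side of \eqref{cross2} is at most $2(1-c_*)e^x$. Let $c_*\to1$.
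\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

{\it Weak convergence in the Poisson model.} Let $(U,k)$ be the pair $(U_I,k_I)$ of the crossing interval with the least $U_I$. Fix $x$ and $\tau$. Take a partition $-\infty=x_0<x_1<\ldots<x_l=x$, and put $\delta_i:=e^{x_i}-e^{x_{i-1}}$ and $\Lambda_\tau(-\infty):=0$. Given both halves, the pairs $(U_I,k_I)$ form a Poisson process. Consider, for each $i$, the event that exactly one value $U_I$ lies in $(x_{i-1},x_i]$ and none lies to the left of this cell. Summing over these events gives
$$
\me\big[\omega^{k-s}1_{\{U\leq x\}}\big]=\sum_{i=1}^l\me\Big[e^{-\Lambda_0(x_i)}\omega^{1-s}\big(\Lambda_\tau(x_i)-\Lambda_\tau(x_{i-1})\big)\Big]+r_n.
$$
Here $|r_n|$ is at most the probability that some cell contains two values, so
$$
|r_n|\leq\me\min\Big\{1,\sum_{i=1}^l\big(\Lambda_0(x_i)-\Lambda_0(x_{i-1})\big)^2\Big\}.
$$
By \eqref{cross2}, Proposition \ref{prop_Z} and the $L^2$ boundedness of $Z_nZ_n'$, the main sum converges to $e^{-\tau^2/4}\sum_i\delta_i\,\me[ZZ'\exp(-e^{x_i}ZZ')]$, and $\limsup_n|r_n|\leq\me(ZZ')^2\sum_i\delta_i^2$. Letting $\max_i\delta_i\to0$, we obtain
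$$
\me\big[\omega^{k-s}1_{\{U\leq x\}}\big]\to e^{-\tau^2/4}\,\me\big[1-\exp(-e^xZZ')\big]=e^{-\tau^2/4}\,\mmp\{G\leq x\}.
$$
A packing with no crossing interval costs at least $L(T)+L'(T)$. By Lemma \ref{lem_count} this exceeds $\gamma s+\log s$ with probability tending to one. So $(U,k)=(L(2T)-\gamma s,K(2T))$ with probability tending to one, and
\begin{equation}\label{poisson_limit}
\Big(L(2T)-\gamma s,\;\frac{K(2T)-s}{\sqrt{s/2}}\Big)\dod(G,\mathcal N).
\end{equation}

{\it Passage to $n$ intervals.} Let $n$ be an integer and $n':=n+n^{2/3}$. Let $n^*$ be Poisson with mean $n'$, independent of the intervals and weights. With probability tending to one, $n\leq n^*\leq n+2n^{2/3}$ and, by \eqref{poisson_limit}, $K_{n^*}\leq\log n$. By exchangeability, given such values of $n^*$ and $K_{n^*}$, the optimal packing of $I_1,\ldots,I_{n^*}$ uses an index greater than $n$ with probability at most $2n^{-1/3}\log n$. Hence $\mmp\{(W_n,K_n)=(W_{n^*},K_{n^*})\}\to1$. By \eqref{s_def}, both $s_{n'}-s_n$ and $\theta_{n'}/\theta_n-1$ are $O(n^{-1/3})$. The asserted weak convergence now follows from \eqref{poisson_limit} applied with $n'$.

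{\it Convergence of moments.} It suffices to show that every moment of $G_n:=\theta_nW_n-\gamma s_n$ is bounded. The sequence $(W_n)$ is nonincreasing, and $n$ is a median of the Poisson law with mean $n$. So each tail probability of $G_n$ is at most twice the corresponding tail probability of $L(2T)-\gamma s$. For $x\geq0$ this gives, with Lemma \ref{lem_count} for the first bound,
$$
\mmp\{G_n\leq-x\}\leq Ce^{-x},\qquad\mmp\{G_n>x\}\leq2\me e^{-\Lambda_0(x)}.
$$

Fix $H_*$ and $\chi$ with $c_*>0$, and let $0\leq x\leq\frac14\log s$. We have $\Lambda_0(x)\geq\Lambda_0^*(x)\geq c_*e^{x/2}/2$ on the event
$$
\big\{Z_n\geq e^{-x/4},\ \ Z_n'\geq e^{-x/4},\ \ |e^{-x}\Lambda_0^*(x)-c_*Z_nZ_n'|\leq c_*e^{-x/2}/2\big\}.
$$
By Proposition \ref{prop_Z} and \eqref{cross1}, its complement has probability at most $C_j(e^{-jx/4}+s^{-j/4}e^{jx/2})$. Since $s^{-j/4}\leq e^{-jx}$, for every $j\geq2$ we get
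\begin{equation}\label{upper_tail}
\mmp\{G_n>x\}\leq C_je^{-jx/4},\qquad0\leq x\leq\tfrac14\log s.
\end{equation}
In particular, $\mmp\{G_n>\frac14\log s\}$ decays faster than any power of $s$.

A crude estimate handles larger $x$. By the weak convergence already proved, there is $C\geq3$ such that $\mmp\{W_l>C(\log2l)^{2/\gamma}l^{-1/\gamma}\}\leq1/2$ for all $l\geq1$. For $i\leq n$, split the $n$ intervals into $i$ disjoint groups of size at least $n/(2i)$. As $W_n$ is at most the optimal cost of each group,
$$
\mmp\big\{W_n>C(\log2n)^{2/\gamma}(2i/n)^{1/\gamma}\big\}\leq2^{-i}.
$$
For $i>n$ this holds trivially, because $W_n\leq1$. Hence $\|G_n\|_j=O(s)$ for every $j$, and the Cauchy--Schwarz inequality gives $\me[G_n^j1_{\{G_n>\frac14\log s\}}]\to0$. Together with \eqref{upper_tail} and the bound on the lower tail, this shows that all moments are bounded. Finally, $\me W_n\sim\gamma s_n/\theta_n$, and \eqref{s_def} turns this into the stated formula. \qed

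\subsection{Proof of Theorem \ref{thm1}}

For $\alpha=0$, equations \eqref{s_def} read $2n=\theta_ns_n=s_n^{3/2}e^{2s_n}/(2\sqrt\pi)$. Therefore
$$
2s_n=\log n-\tfrac32\log\log n+c_0+o(1)\qquad\text{and}\qquad8nW_n=4s_n^2+4s_nG_n.
$$
Since $4s_n^2=(\log n)^2-3\log n\log\log n+2c_0\log n+o(\log n)$ and $4s_n\sim2\log n$, all assertions follow from Theorem \ref{thm2}. \qed

\section{Appendix}

The series $m^{(\omega)}$ is a Wright function, whose asymptotic behavior is classical \cite{Wright}. We derive the uniform version used in Lemma \ref{lem_count} and Proposition \ref{prop_loc}.

\begin{lemma}\label{lem_app}
{\rm(i)} For all $t,y>0$,
$$
m^{(1)}(t,y)\leq t^{-1}e^{t+y}\Big(\sqrt{\frac{\beta(t+y)}{8\pi\gamma}}+C\Big).
$$
{\rm(ii)} Fix $\tau\in\mr$ and $A>0$, and let $\omega=e^{\ii\tau/\sqrt s}$. Uniformly in $|t-T|\leq s^{1/4}$ and $|z(y)|\leq A$,
$$
d_se^{-t-y}m^{(\omega)}(t,y)=\omega^{s/2}g_\tau(z(y))+O(s^{-1/4}).
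$$
\end{lemma}
\begin{proof}
Put $\sigma:=(t/\beta)^{\beta/2}(y/\gamma)^{\gamma/2}$. Since $\beta+\gamma=2$, Stirling's formula gives, uniformly in $t,y>0$,
$$
m_k(t,y)=\frac{\beta k}{t}\,\frac{(\beta^\beta\gamma^\gamma\sigma^2)^k}{\Gamma(\beta k+1)\Gamma(\gamma k+1)}=\frac{\sqrt{\beta/\gamma}}{2\pi t}\,e^{F(k)}\big(1+O(1/k)\big),
$$
where $F(k):=2k(1+\log(\sigma/k))$. We have $F(\sigma)=2\sigma$, $F'(\sigma)=0$ and $F''(k)=-2/k$. Write $k=\sigma+w\sqrt\sigma$. Then $F(k)-2\sigma=-w^2+O(|w|^3/\sqrt\sigma)$ for $|w|\leq\sqrt\sigma/2$, and $F(k)-2\sigma\leq-c\min\{w^2,|w|\sqrt\sigma\}$ for all $k>0$, with an absolute constant $c>0$. Let $\zeta$ be real, with $|\zeta|\sqrt\sigma$ bounded. Comparing the sum with an integral, we find for $\sigma\geq1$ that
$$
\sum_{k\geq1}e^{\ii\zeta k+F(k)-2\sigma}\big(1+O(1/k)\big)=\sqrt\sigma\,e^{\ii\zeta\sigma}\int_{\mr}e^{-w^2+\ii\zeta\sqrt\sigma w}\dd w+O(1).
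$$
For $\sigma<1$ both sides are $O(1)$. Hence
\begin{equation}\label{wright}
m^{(e^{\ii\zeta})}(t,y)=t^{-1}e^{2\sigma}\Big(\sqrt{\frac{\beta\sigma}{4\pi\gamma}}\,e^{\ii\zeta\sigma-\zeta^2\sigma/4}+O(1)\Big).
\end{equation}
The weighted inequality of arithmetic and geometric means gives $2\sigma\leq t+y$, and (i) follows on taking $\zeta=0$.

In the range of (ii), with $z=z(y)$, Taylor's formula yields
$$
2\sigma=s\Big(1+\frac{2(t-T)}{\beta s}\Big)^{\beta/2}\Big(1+\frac{2z}{\gamma\sqrt s}\Big)^{\gamma/2}=t+y-\frac{\beta z^2}{2\gamma}+O(s^{-1/4}).
$$
In particular, $\sigma=s/2+z\sqrt s/2+O(s^{1/4})$. For $\zeta=\tau/\sqrt s$ we therefore have
\begin{gather*}
\zeta\sigma=\frac{\tau\sqrt s}{2}+\frac{\tau z}{2}+O(s^{-1/4}),\qquad\frac{\zeta^2\sigma}{4}=\frac{\tau^2}{8}+O(s^{-1/2}),\\
\frac1t\sqrt{\frac{\beta\sigma}{4\pi\gamma}}=\frac{1+O(s^{-1/2})}{d_s}.
\end{gather*}
Substituting these expansions into \eqref{wright} proves (ii).
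\end{proof}

\end{document}
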